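\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\subjclass[2020]{14B07, 14J17, 14J10, 32S30}
\keywords{Semi-log-canonical singularities, degenerate cusps, $\QQ$-Gorenstein smoothings, stable surfaces}

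\begin{document}

\title{Quotients of degenerate cusps and their smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-normal semi-log-canonical surface singularity which is not semi-log-terminal has a $\QQ$-Gorenstein smoothing. This settles the case of quotients of degenerate cusps, the last one missing from the classification of $\QQ$-Gorenstein smoothable semi-log-canonical surface singularities. We also show that these singularities all occur on stable limits of smooth surfaces, and we characterize the smoothable pairs with reduced boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

\subsubsection{Semi-log-canonical singularities}
Semi-log-canonical (slc) singularities are the two-dimensional analog of the nodes of stable curves. They were introduced by J.~Koll\'ar and N.~Shepherd-Barron \cite{KSB} to compactify the moduli space of complex surfaces of general type, and are classified in \cite[\S 4]{KSB}. The normal ones are the quotient singularities, the simple elliptic singularities, the cusps, and certain cyclic quotients of the last two. The non-normal ones come in three families.
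\begin{itemize}[label=$\ast$]
\item The \emph{semi-log-terminal} singularities are cyclic quotients of a normal crossing point or of a pinch point.
\item A \emph{degenerate cusp} is a cycle of affine toric surfaces, glued along their toric boundaries. It is Gorenstein.
\item A \emph{quotient of a degenerate cusp} is obtained from such a cycle by an involution which reflects the cycle and fixes only the origin. It has index two.
\end{itemize}
In the last two families, the number of components and the embedding dimension are unbounded.

\subsubsection{The smoothing problem}
A \emph{$\QQ$-Gorenstein smoothing} of a germ $X$ is a flat family $\cX\to\Delta$ over a disk, with special fiber $X$ and smooth general fiber, such that $K_\cX$ is $\QQ$-Cartier. A singularity can appear on a stable limit of smooth surfaces only if it has such a smoothing. One would thus like to know which slc singularities do.

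\smallskip

For quotient and semi-log-terminal singularities the answer goes back to \cite{KSB,LW}, see also \cite[Proposition 6.1]{Hac}. Simple elliptic singularities were treated by H.~Pinkham \cite{Pin}, and the list for their quotients is in \cite{Pro}. For cusps, the answer is E.~Looijenga's conjecture \cite{Loo}, proved in \cite{GHK} and again in \cite{Eng}. For quotients of cusps, A.~Simonetti \cite{Sim} found a sufficient condition, which H.~Park and D.~Shin \cite{PS} recently proved to be necessary. Finally, J.~Stevens \cite{Ste98} showed that all degenerate cusps are smoothable.

\smallskip

This leaves the quotients of degenerate cusps, for which, to our knowledge, no general answer was known. For instance, the study of $\QQ$-Gorenstein deformations of non-normal surfaces in \cite{Tzi} assumes that points of index greater than one are semi-log-terminal. The problem asks for a smoothing of a degenerate cusp which is compatible with an involution, and this is not a formal consequence of \cite{Ste98}. Indeed, there are smoothable cusps with such an involution and no equivariant smoothing \cite{PS}.

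\subsection{Results}

\subsubsection{Smoothing statement}
Our main result is that there is no obstruction in the remaining case.

\begin{theom}[Theorem \ref{theo-main}]
Every non-normal slc surface singularity which is not semi-log-terminal has a $\QQ$-Gorenstein smoothing.
\end{theom}

The normal case is quite different: a smoothable quotient of a cusp, whose resolution has a central chain with self-intersections $-n_i$, must satisfy $\sum(n_i-3)\leqslant 3$, see \cite{Pro}.

The proof has three steps. We first cut the singularity along one branch of its double curve. The pieces are chains of toric surfaces, or quotients of such chains by an involution modeled on $(z,w)\mapsto(-z,1/w)$. Next, we smooth these chains equivariantly by explicit equations and glue them back together. This deforms the degenerate cusp to a surface with only normal crossings and pinch points. Last, we perturb this family to high order in the parameter so as to remove the double curve.

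The equations are a variant of the quasi-determinantal equations for deformations of cyclic quotient singularities \cite{Chr,Rie,Ste91}. For a chain with a single component, smoothings of the resulting pair were described by Koll\'ar \cite{Kol24}. The idea of first deforming a non-isolated singularity to a surface with ordinary singularities is that of the disentanglements of \cite{dJvS}. The last step is an approximation argument in the manner of R.~Elkik \cite{Elk}. It is needed because our singularities have no finite-dimensional versal deformation.

\subsubsection{Classification of the smoothable singularities}
Together with the works quoted above, the theorem gives the complete list of $\QQ$-Gorenstein smoothable slc surface singularities, which we record in Theorem \ref{theo-list}. Our smoothings are algebraic, and we deduce in Corollary \ref{coro-stable} that each singularity of Theorem \ref{theo-main} appears on a stable limit of smooth surfaces with ample canonical class.

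\subsubsection{Smoothing of pairs}
The same equations answer the question for pairs with reduced boundary. Normal pairs are the subject of \cite{Kol24}.

\begin{theom}[Theorem \ref{theo-pairs}]
A germ of slc surface pair $(X,D)$, with $D$ reduced and non-zero, has a KSB smoothing if and only if $K_X+D$ is Cartier.
\end{theom}

\subsection{Structure}
Section \ref{sec-germs} describes the singularities and the way we cut them. Chains are deformed in Section \ref{sec-chains} and glued in Section \ref{sec-gluing}. Section \ref{sec-smoothing} contains the approximation argument and the proof of the main theorem, and Section \ref{sec-applications} the applications.

\section{Non-normal semi-log-canonical germs}\label{sec-germs}

The description in this section is essentially that of \cite[\S 4]{KSB}. We prove the normal forms that we use.

\subsection{Components and gluing}

\subsubsection{Normalization}
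Let $(X,D)$ be the analytic germ at a point $o$ of an slc surface pair, with $D$ reduced and possibly zero. In particular $X$ is $S_2$, it has at most normal crossings away from $o$, and $K_X+D$ is $\QQ$-Cartier. We assume that $X$ is not normal or that $D\neq0$.

The normalization of $X$ is a disjoint union of normal germs $S$, called \emph{components}. Let $\Gamma\subset S$ be the preimage of the union of $D$ and the double curve. Then $\Gamma\neq 0$ and $(S,\Gamma)$ is log canonical. A branch of $\Gamma$ is \emph{free} if it lies over $D$. The disjoint union of the other branches carries an involution $\tau$, which either \emph{glues} a branch to another one, or \emph{folds} it onto itself non-trivially. Since $X$ is $S_2$, the gluings connect all the components, and
\begin{equation}\label{eq-functions}
\cO_X=\Big\{g\in\prod\cO_S \ :\ g\text{ is $\tau$-invariant on the non-free branches}\Big\}.
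\end{equation}
Moreover, $\tau$ preserves the different. We refer to \cite[\S\S 5.1--5.2]{Kol13} for these facts.

By the classification of log canonical pairs with reduced boundary \cite[\S 3.3]{Kol13}, each $(S,\Gamma)$ is isomorphic to
$$(\CC^2,\{x_1=0\})/H\qquad\text{or}\qquad(\CC^2,\{x_1x_2=0\})/H,$$
where $H$ is a finite group of monomial matrices acting freely outside the origin. The coefficient of the different at the origin is $1-1/|H|$ in the first case and $1$ in the second. Hence all the components are of the same kind.

\begin{defi}
The germ $(X,D)$ is \emph{strict} if its components are of the second kind.
\end{defi}

A non-normal germ with $D=0$ is strict exactly when it is not semi-log-terminal.

\subsubsection{Cyclic and dihedral components}
A component of a strict germ is \emph{cyclic} if $H$ is diagonal, and \emph{dihedral} otherwise. It has two branches in the first case and one in the second.

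A cyclic component is an affine toric surface with its toric boundary. Order its two branches, and let $u_0,\dots,u_{r+1}$ be the minimal generators of its monoid of characters, in the corresponding order. Two consecutive $u_i$ form a basis of the lattice, and
$$u_{i-1}+u_{i+1}=a_iu_i,\qquad a_i\geqslant2.$$
We call $(a_1,\dots,a_r)$ the \emph{word} of the component. It is empty for the plane. The characters $\chi^{u_0}$ and $\chi^{u_{r+1}}$ are coordinates on the two branches.

\begin{lem}\label{lem-dihedral}
A dihedral component is the quotient of a cyclic component whose word satisfies
$$r=2m-1,\qquad a_i=a_{r+1-i},\qquad a_m\text{ even},$$
by an involution $\iota$ which maps each $\chi^{u_i}$ to a multiple of $\chi^{u_{r+1-i}}$, and $\chi^{u_m}$ to $-\chi^{u_m}$. Any two such involutions are conjugate, and they fix only the origin.
\end{lem}

\begin{proof}
Let $H_0\subset H$ be the diagonal subgroup. The group $H/H_0$ acts on $\CC^2/H_0$ by an involution $\iota$ fixing only the origin. It maps $\chi^u$ to a multiple of $\chi^{s(u)}$, where $s$ is a lattice involution exchanging the two rays of the cone. Thus $s(u_i)=u_{r+1-i}$ and the word is a palindrome.

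The lattice has no basis whose vectors are exchanged by $s$. Otherwise $\iota$ would act on the torus by $(z,w)\mapsto(cw,z/c)$ and would fix a curve. Hence $r=2m-1$ is odd. Put $v=u_{m+1}-\lfloor a_m/2\rfloor u_m$. Then $s(v)=\delta u_m-v$, where $\delta\in\{0,1\}$ is the parity of $a_m$. (This is the parity which distinguishes the two M\"obius strips in \cite[Proposition 2.1]{BS}.) If $\delta=1$, the basis $(v,u_m-v)$ is exchanged by $s$. So $a_m$ is even.

In the coordinates $z=\chi^{u_m}$, $w=\chi^v$, we now have $\iota(z,w)=(\pm z,c/w)$, and the sign $+$ would give fixed curves. Rescaling $w$ brings $\iota$ to the form $(z,w)\mapsto(-z,1/w)$. This map is free on the torus and exchanges the two branches.
\end{proof}

We call $(a_1,\dots,a_{2m-1})$ the word of the dihedral component.

\subsubsection{Independence of the gluing maps}

\begin{lem}\label{lem-taut}
Up to isomorphism, a strict germ depends only on its components and on which branches are glued together, folded or free.
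\end{lem}

\begin{proof}
By \eqref{eq-functions}, and since an involution of a smooth curve germ is linearizable, it suffices to show that arbitrary reparametrizations of the branches of a component extend to an automorphism of $(S,\Gamma)$. Let $n$ be the order of the diagonal subgroup of $H$, which acts faithfully on each axis.

In the cyclic case, $x_1^n$ and $x_2^n$ are coordinates on the branches. If $g_1,g_2$ are units, the map $x_i\mapsto x_i\,g_i(x_i^n)^{1/n}$ commutes with $H$ and induces $x_i^n\mapsto x_i^ng_i(x_i^n)$.

In the dihedral case, take a non-diagonal $\gamma\in H$. The $H$-invariant function $\zeta=x_1^n+\gamma^*x_1^n$ is a coordinate on the branch. Multiplying $(x_1,x_2)$ by $g(\zeta)^{1/n}$ commutes with $H$ and induces $\zeta\mapsto\zeta g(\zeta)$.
\end{proof}

\subsection{Chains and half-chains}

As a component has at most two branches, the components of a strict germ are arranged in a cycle or in a path. Each end of a path is a free branch, a folded branch or a dihedral component.

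\begin{defi}
A \emph{chain} is a strict germ with two free branches. A \emph{half-chain} is a strict germ with one free branch.
\end{defi}

\subsubsection{Words}
The word of a chain is the concatenation of the words of its components, with a letter $\infty$ between consecutive components. Writing $\bar b$ for the reverse of a word $b$, we define the word of a half-chain as follows, reading from the free branch.
\begin{itemize}[label=$\ast$]
\item If it ends with a folded branch, its word is $(b,\infty,\bar b)$, where $b$ is the word of the chain obtained by undoing the fold.
\item If it ends with a dihedral component of word $c$, its word is $(b,\infty,c,\infty,\bar b)$, where $b$ is the word of the chain formed by the other components. If there are no others, its word is $c$.
\end{itemize}
In both cases the word is \emph{symmetric}: it is a palindrome of odd length $2m-1$, and $a_m$ is even or $\infty$.

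The only germ with empty word is the chain made of a single plane. When we deform this chain we use the word $(1)$ instead, which amounts to adding the redundant generator $u_1=u_0+u_2$.

\subsubsection{Cutting along a double branch}

\begin{lem}\label{lem-cut}
A strict germ $X$ with $D=0$ is obtained in one of the following ways:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item by gluing together the two free branches of a chain,
\item by folding the free branch of a half-chain,
\item by gluing two half-chains along their free branches.
\end{enumerate}
\end{lem}

\begin{proof}
If the components form a cycle, undo one gluing. If they form a path with a folded end, undo this fold. Otherwise they form a path with two dihedral ends, and we undo any of its gluings.
\end{proof}

Type (I) gives the degenerate cusps, and types (II) and (III) give their quotients.

\begin{expl}
Glue $m$ planes in a row along their coordinate axes, and fold the two remaining axes. This germ is of type (II), and the word of the half-chain consists of $2m-1$ letters $\infty$. Its double cover is a cycle of $2m$ planes, which is not a complete intersection for $m\geqslant3$.
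\end{expl}

\section{Deformation of chains}\label{sec-chains}

\subsection{The equations}

Fix a word $a=(a_1,\dots,a_r)$ with $r\geqslant1$. Put $(n_1,\dots,n_r)=(1,2,\dots,2,1)$ if $r\geqslant2$, and $n_1=0$ if $r=1$. Let $e_k=a_k-n_k\geqslant0$, and let $\kappa\geqslant1$ be the number of indices with $e_k>0$. Choose a positive multiple $N$ of $\kappa$. With $\varepsilon_k=1$ for $2k\leqslant r+1$ and $\varepsilon_k=-1$ otherwise, set
$$f_k=\begin{cases}
1&\text{if }e_k=0,\\
(\varepsilon_kz_k)^{e_k}+t^{N/\kappa}&\text{if }0<e_k<\infty,\\
t^{N/\kappa}&\text{if }e_k=\infty.
\end{cases}$$
Consider the array
$$\begin{pmatrix}p_0&p_1&\cdots&p_{r-1}&p_r\\ q_0&q_1&\cdots&q_{r-1}&q_r\end{pmatrix}
=\begin{pmatrix}z_0&z_1&\cdots&z_{r-1}&1\\ 1&z_2&\cdots&z_r&z_{r+1}\end{pmatrix}.$$

\begin{defi}
Let $A$ be the quotient of $\CC[t,z_0,\dots,z_{r+1}]$ by the relations
\begin{equation}\label{eq-relations}
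p_kq_l=q_kp_l\,f_{k+1}\cdots f_l,\qquad 0\leqslant k<l\leqslant r.
\end{equation}
We set $\cS=\Spec A$, and we let $\cD\subset\cS$ be defined by $z_1=\dots=z_r=0$. We also write $x=z_0$ and $y=z_{r+1}$.
\end{defi}

The left-hand side of \eqref{eq-relations} is $z_kz_{l+1}$. Among the $z_i$, the right-hand side only involves $z_{k+1},\dots,z_l$. For adjacent columns the relation reads
\begin{equation}\label{eq-adjacent}
z_{k-1}z_{k+1}=z_k^{n_k}f_k.
\end{equation}
We call the monomials $z_k^\alpha z_{k+1}^\beta$, with $\alpha,\beta\geqslant0$, \emph{standard}.

\begin{prop}\label{prop-family}
The family $(\cS,\cD)$ has the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item The ring $A$ is a domain, and the standard monomials form a basis of $A$ over $\CC[t]$.
\item We have $\cD=\{xy=t^N\}$.
\item Over $t\neq0$ the family $\cS$ is smooth, and each of $z_1,\dots,z_r$ is a local equation of $\cD$ at every point of $\cD$.
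\item The form $\Omega=\frac{dz_k}{z_k}\wedge\frac{dz_{k+1}}{z_{k+1}}$ does not depend on $k$, and it generates $\omega_{\cS/\CC[t]}(\cD)$ outside the origin. Its residue along $\cD$ is $\pm\frac{dx}{x}=\mp\frac{dy}{y}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ For the lexicographic order with $z_{r+1}>\dots>z_0$, the relations rewrite every non-standard monomial in terms of smaller ones. So the standard monomials span $A$.

Use the relations with $k=0$ to define $z_2,\dots,z_{r+1}$ recursively as elements of $\CC[t,z_0^{\pm1},z_1]$. Each $f_k$ has a non-zero constant term in $z_k$. Hence the term of lowest degree in $z_1$ of $z_k$ is a non-zero element of $\CC[t]$ times $z_0^{1-k}z_1$ for $1\leqslant k\leqslant r$, and times $z_0^{-1}$ for $k=r+1$. In particular the $z_k$ and $f_k$ are non-zero. Written as
$$p_k/q_k=f_{k+1}\cdots f_l\cdot p_l/q_l,$$
all the relations follow from those with $k=0$. We get a homomorphism $A\to\CC[t,z_0^{\pm1},z_1]$. The exponents
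$$(1,0),\ (0,1),\ (-1,1),\ \dots,\ (1-r,1),\ (-1,0)$$
of the lowest terms generate the successive rays of a fan in a half-plane. Distinct standard monomials therefore have lowest terms with distinct exponents, so their images are linearly independent. This proves $(i)$, and shows that $A[1/z_0]=\CC[t,z_0^{\pm1},z_1]$.

$(ii)$ Modulo $z_1,\dots,z_r$, the only relation which survives is the one with $(k,l)=(0,r)$, and it becomes $xy=t^N$.

$(iii)$ By $(ii)$, the open sets $\{z_k\neq0\}$ cover the complement of the origin. We have computed the first one, and the last one is symmetric. Let $1\leqslant k\leqslant r$. Once $z_k$ is inverted, the relations with left-hand side $z_kz_j$ eliminate all the $z_j$ with $|j-k|\geqslant2$. Thus $A[1/z_k]$ is a quotient of
$$\CC[t,z_{k-1},z_k^{\pm1},z_{k+1}]/(z_{k-1}z_{k+1}-z_k^{n_k}f_k).$$
Both rings are domains of dimension three, so they are equal. For $t\neq0$ the polynomial $f_k$ is non-zero and has no multiple root, so this chart is smooth over $t\neq 0$. The last claim follows from the lowest terms found in $(i)$.

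$(iv)$ The independence of $k$ follows from \eqref{eq-adjacent}. In the first and last charts, $\cD$ is $\{z_1=0\}$ and $\{z_r=0\}$ respectively, and the claims are clear. The other charts do not meet $\cD$, and there $\Omega$ is a unit times the Poincar\'e residue form of the hypersurface.
\end{proof}

\subsection{The special fiber}

\begin{prop}\label{prop-special}
The fiber $(S_0,D_0)$ over $t=0$ is Cohen--Macaulay, and its germ at the origin is the chain with word $a$. The free branches are the $x$-axis and the $y$-axis.
\end{prop}

\begin{proof}
Mark the indices $0$ and $r+1$, and the indices $k$ with $a_k=\infty$. For the latter, $f_k$ vanishes at $t=0$. Let $i<j$ be consecutive marked indices. Let $S_{ij}$ be the toric surface with word $(a_{i+1},\dots,a_{j-1})$ and generators $u_i,\dots,u_j$.

Send $z_k$ to $0$ for $k\notin[i,j]$, and to $\pm\chi^{u_k}$ for $k\in[i,j]$. For $i<k<j$, relation \eqref{eq-adjacent} reads $z_{k-1}z_{k+1}=\pm z_k^{a_k}$, and we choose the signs recursively so that it holds. Now consider the relation with left-hand side $z_\alpha z_\beta$, where $\alpha<\beta$. If $\alpha,\beta\in[i,j]$, it follows by multiplying the relations \eqref{eq-adjacent}. Otherwise its left-hand side is sent to $0$. So is its right-hand side, which is divisible by $f_i$ if $\alpha<i<\beta$, by $f_j$ if $\alpha<j<\beta$, by $z_{\beta-1}$ if $\beta\leqslant i$, and by $z_{\alpha+1}$ if $\alpha\geqslant j$.

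We obtain a homomorphism $A/tA\to\cO(S_{ij})$. It maps the standard monomials in $z_i,\dots,z_j$ bijectively to the characters of $S_{ij}$, up to sign, and it kills the other standard monomials. Hence there is an exact sequence
$$0\longrightarrow A/tA\longrightarrow\bigoplus\cO(S_{ij})\longrightarrow\bigoplus_{a_k=\infty}\CC[z_k]\longrightarrow0,$$
where the last map takes the difference of the two restrictions to the $z_k$-axis. This is the description \eqref{eq-functions} of the chain. The last two terms have depth $2$ and $1$, so the first has depth $2$.
\end{proof}

\subsection{The involution}

\begin{prop}\label{prop-involution}
Let $a$ be the word of a half-chain, with $r=2m-1$. Then
$$\iota:\quad x\longleftrightarrow y,\qquad z_k\longmapsto-z_{r+1-k}\quad(1\leqslant k\leqslant r)$$
is an involution of $(\cS,\cD)$ over $\CC[t]$, and $\iota^*\Omega=-\Omega$. On $S_0$ it fixes only the origin, and the germ of $(S_0,D_0)/\iota$ is the given half-chain.
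\end{prop}

\begin{proof}
Since $n_m$ is even, $e_m$ is even or infinite. With our choice of the $\varepsilon_k$, this gives $\iota(f_k)=f_{r+1-k}$ for all $k$. Moreover $\iota(p_k,q_k)=\pm(q_{r-k},p_{r-k})$. So $\iota$ permutes the relations \eqref{eq-relations} up to sign. It reverses the order of the variables, whence $\iota^*\Omega=-\Omega$.

On $S_0$, the involution reverses the order of the components. If $a_m=\infty$, it acts by $z_m\mapsto-z_m$ on the middle axis. An invariant function is then the same as a function on the first half of the chain which is even on this axis, and this describes a fold. If $a_m$ is finite, $\iota$ acts on the middle component as in Lemma \ref{lem-dihedral}, and the quotient of this component is the required dihedral one. In both cases the origin is the only fixed point, and Lemma \ref{lem-taut} identifies the quotient.
\end{proof}

\section{Gluing the deformed chains}\label{sec-gluing}

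\subsection{Construction of the family}

Let $X$ be a strict germ with $D=0$. According to its type in Lemma \ref{lem-cut}, we define a pair $(\cS,\cD)$, an involution $\tau$ of $\cD$, and a group $G$ acting on $\cS$.
\begin{enumerate}[label=(\Roman*)]
\item Take the family attached to the word of the chain, $\tau(x,y)=(-y,-x)$, and $G=\{1\}$.
\item Take the family attached to the word of the half-chain, $\tau(x,y)=(-y,-x)$, and $G=\langle\iota\rangle$.
\item Take the disjoint union of the families attached to the words of the two half-chains, with the same $N$. Let $\tau$ identify the two copies of $\{xy=t^N\}$, and let $G=\langle\iota\rangle$ act on both families.
\end{enumerate}
In all cases $G$ commutes with $\tau$. We set
$$B=\{g\in\cO(\cS)\ :\ g|_\cD\text{ is $\tau$-invariant}\},\qquad\cY=\Spec B.$$
The ring $\cO(\cS)$ is a finite $B$-module, so $B$ is of finite type. Writing $\cO(\cD)^-$ for the $\tau$-anti-invariant functions, we have an exact sequence
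\begin{equation}\label{eq-gluing}
0\longrightarrow B\longrightarrow\cO(\cS)\longrightarrow\cO(\cD)^-\longrightarrow0.
\end{equation}
Its terms are torsion-free over $\CC[t]$. So $B$ is flat, and the sequence stays exact on each fiber.

\begin{expl}
Consider type (II) with the word $(2b)$ and $N=1$, so that $\cS=\{xy=z_1^{2b}+t\}$. The algebra $B$ is generated by $u=(x+y)z_1$, $v=z_1$ and $w=x-y$, and
$$\cY=\{u^2=v^2(w^2+4v^{2b}+4t)\}.$$
The involution is $(u,v,w)\mapsto(-u,-v,-w)$. For $t\neq0$, the double curve carries two pinch points and one fixed point of $\iota$.
\end{expl}

\subsection{The special fiber}

\begin{prop}\label{prop-cover}
The fiber $Y$ of $\cY$ over $t=0$ is a Gorenstein surface, and the germ of $Y/G$ at the origin is $X$. In types \textup{(II)} and \textup{(III)}, $\iota$ fixes only the origin of $Y$ and changes the sign of a generator of $\omega_Y$.
\end{prop}

\begin{proof}
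Restrict \eqref{eq-gluing} to $t=0$. The last two terms have depth $2$ and $1$, so $Y$ is Cohen--Macaulay. Outside the origin it has at most normal crossings. Consider the form $\Omega$, with its sign changed on the second family in type (III). By Proposition \ref{prop-family}$(iv)$ its residue is $\tau$-anti-invariant, so it generates $\omega_Y$ outside the origin. As $\omega_Y$ and $\cO_Y$ are $S_2$, it generates $\omega_Y$ everywhere.

In type (I), $\tau$ glues the $x$-axis to the $y$-axis. In the other types, a $G$-invariant function on $S_0$ is a function on the half-chain, or on the two half-chains, and $x+y$ is a coordinate on each free branch. In type (II), $\tau$ changes the sign of $x+y$, so it folds this branch. In type (III) it glues the two branches. Lemma \ref{lem-taut} shows that $Y/G\simeq X$.

The last assertion follows from Proposition \ref{prop-involution}, provided $\iota$ has no other fixed point on the image of $D_0$. In type (II) this image is a line with coordinate $x-y$, on which $\iota$ acts by $-1$. In type (III) it is the union of two axes, which $\iota$ exchanges.
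\end{proof}

\subsection{The general fiber}

Let $T^1$ and $T^2$ be the cotangent cohomology modules of $B$ over $\CC[t]$. They are finite $B$-modules, and their formation commutes with localization and completion. For a hypersurface $h=0$, the module $T^1$ is the quotient of the local ring by the partial derivatives of $h$, and the class of $g$ corresponds to the first-order deformation $h+\sigma g$.

\begin{prop}\label{prop-general}
The family $\cY$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At each point with $t\neq0$, it is either smooth of relative dimension two, or formally isomorphic to the trivial family with fiber $uv=0$ or $u^2=v^2w$.
\item Some $G$-invariant element $\phi\in T^1$ generates $T^1[1/t]$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over $t\neq0$, where $\cS$ and $\cD$ are smooth.

(a) Outside $\cD$, the map $\cS\to\cY$ is an isomorphism. At two points of $\cD$ exchanged by $\tau$, we glue two smooth surfaces along a smooth curve and get $uv=0$. At a fixed point of $\tau$, take relative coordinates $(s,v)$, where $s=x+y$ and $v$ is an equation of $\cD$. Since $\tau^*s=-s$, the completed local ring of $\cY$ is topologically generated over the base by $u=sv$, $v$ and $w=s^2$. We get $u^2=v^2w$.

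(b) Let $\cC=\cD/\tau$ be the relative singular locus. By (a), $T^1$ is locally cyclic with support $\cC$, and $L=T^1\otimes\cO_\cC$ is a $G$-linearized line bundle. It suffices to find an invariant generator of $L$. Indeed, we can lift it to $T^1[1/t]$, average over $G$ and multiply by a power of $t$, and the result generates by Nakayama's lemma.

The ring of functions of $\cC/G$ is
$$\CC[t^{\pm1},x-y],\qquad\CC[t^{\pm1},(x-y)^2],\qquad\CC[t^{\pm1},x+y]$$
in types (I), (II) and (III) respectively. These rings are factorial, so it is enough to show that $L$ descends to $\cC/G$. By Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN}, we must check that $\iota$ acts trivially on the fiber of $L$ at each of its fixed points.

In both types (II) and (III), the fixed points of $\iota$ on $\cC$ are given by $x=y$. Such a point has two preimages in $\cD$, each of which is fixed by $\iota$. So it is a normal crossing point, and $\iota$ preserves both sheets. On each sheet, the middle variable $z_m$ is an equation of $\cD$ by Proposition \ref{prop-family}$(iii)$, and $\iota^*z_m=-z_m$. Extending these two functions by zero on the other sheet gives anti-invariant functions $u$ and $v$ such that $\cY=\{uv=0\}$. The deformation $uv+\sigma$ is invariant and generates the fiber of $L$.
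\end{proof}

\section{Smoothing statement}\label{sec-smoothing}

\subsection{Removing the double curve}

\begin{prop}\label{prop-approx}
Let $G$ be a group of order at most two, acting over $\CC[t]$ on a flat $\CC[t]$-algebra $B$ of finite type. Assume that $Y=\Spec B/tB$ is a Cohen--Macaulay surface with a fixed point $o$, and that \textup{(a)} and \textup{(b)} of Proposition \ref{prop-general} hold. Then the germ $(Y,o)$ has a $G$-equivariant smoothing, with trivial action on the base, which is defined by algebraic power series.
\end{prop}

\begin{proof}
Write $B=P/I$ with $P=\CC[t,\xi_1,\dots,\xi_n]$, where the $\xi_i$ are eigenvectors of $G$ vanishing at $o$. Choose an equivariant presentation
$$P^{b}\xrightarrow{\ R_0\ }P^{a}\xrightarrow{\ F_0\ }P\longrightarrow B\longrightarrow0.$$
Let $E=\ker F_0$, and let $E_0\subset E$ be generated by the Koszul relations. Recall that $T^2$ is the cokernel of $\operatorname{Hom}(P^a,B)\to\operatorname{Hom}(E/E_0,B)$. We use the description of flat deformations by lifting of relations, see \cite{Ste03}. By (a), the family is a local complete intersection over $t\neq0$. Hence $t^cT^2=0$ for some $c\geqslant 1$.

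\smallskip

\textbf{Step 1: Adding a parameter.} We construct equivariant matrices over $P[[\sigma]]$,
$$F=F_0+t^c\sum_{k\geqslant1}\sigma^kF_k,\qquad R=R_0+t^c\sum_{k\geqslant1}\sigma^kR_k,$$
such that $FR=0$ and $F_1$ represents $\phi$. The coefficient of $\sigma^k$ gives the equation
\begin{equation}\label{eq-order}
F_kR_0+F_0R_k+t^c\,\theta_k=0,\qquad\text{where }\theta_k=\sum_{i=1}^{k-1}F_iR_{k-i}.
\end{equation}
For $k=1$ it has a solution $R_1$, because $F_1$ represents an element of $T^1$.

Assume that it is solved below the order $k\geqslant2$. The map $P^b\to B$ given by $t^{2c}\theta_k$ is the obstruction to extending the deformation, so it factors through $E/E_0$. As $B$ has no $t$-torsion, $\theta_k$ also factors through $E/E_0$, and it defines a class in $T^2$. This class is killed by $t^c$. Hence there is an $F_k$ with $F_kR_0+t^c\theta_k\equiv0$ modulo $I$, and then an $R_k$ satisfying \eqref{eq-order}. The equation is linear in $(F_k,R_k)$, so averaging over $G$ makes the solution equivariant.

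\smallskip

\textbf{Step 2: Locating the singular points.} Let $J\subset P[[\sigma]]$ be the ideal generated by the entries of $F$ and the minors of size $n-2$ of $\partial F/\partial\xi$. Every maximal ideal of $P[[\sigma]]$ contains $\sigma$. We claim that $\sigma$ belongs to $J$ locally at each maximal ideal not containing $t$.

This is clear, except at a singular point of a fiber $t=t_0\neq0$. At such a point, (a) and flatness over $\CC[[\sigma]]$ identify the completion of $P[[\sigma]]/(F)$ with
$$\CC[[t-t_0,\sigma,u,v,w]]/(h+\sigma g),\qquad h=uv\ \text{ or }\ h=u^2-v^2w.$$
The series $g$ is a unit, because $t^c\phi$ generates $T^1$ at this point. The image of $J$ is a Fitting ideal of the module of relative differentials, so it is generated by the derivatives of $h+\sigma g$ with respect to $u,v,w$. The vector field $\partial=\frac12(u\partial_u+v\partial_v)$ satisfies $\partial h=h$, so
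$$(h+\sigma g)-\partial(h+\sigma g)=\sigma\,(g-\partial g).$$
As $g-\partial g$ is a unit, the claim follows.

The finite $P$-module $(J+(\sigma))/(J+(\sigma^2))$ is therefore supported on $t=0$, and it is killed by some power $t^K$. In other words, there is a $q\in P[[\sigma]]$ such that
$$\sigma\,(t^K-\sigma q)\in J.$$

\smallskip

\textbf{Step 3: Returning to one parameter.} Substitute $\sigma=t^{K+1}$. We get equivariant matrices $F',R'$ over $\CC[\xi][[t]]$ with $F'R'=0$, which are congruent to $F_0,R_0$ modulo $t$. Define $J'\subset\CC[[t,\xi]]$ from $F'$ as $J$ was defined from $F$. It contains $t^{2K+1}(1-tq)$, and hence $t^{2K+1}$.

\smallskip

\textbf{Step 4: Algebraization.} Write
$$F'=\overline F+t^{2K+2}U,\qquad R'=\overline R+t^{2K+2}V,$$
where $\overline F$ and $\overline R$ are the polynomial truncations. The ring $\CC[[t,\xi]]$ is free over the subring $\CC[[t,\xi_1^2,\dots,\xi_n^2]]$, on which $G$ acts trivially. A basis is given by the square-free monomials in $\xi$, which are eigenvectors of $G$. Expand $U$ and $V$ in this basis. Their equivariance and the equation $F'R'=0$ then form a finite polynomial system for the coefficients, defined over $\CC[t,\xi_1^2,\dots,\xi_n^2]$. Since it has a formal solution, Artin's theorem \cite[Theorem 1.10]{Art} gives a solution in algebraic, hence convergent, power series.

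Let $F'',R''$ and $J''$ be the resulting matrices and ideal. As $B$ is flat, $R_0$ generates modulo $t$ all the relations between the equations of $Y$. So $F''R''=0$ shows that $F''$ defines a flat equivariant deformation of $(Y,o)$. Its fibers have pure dimension two, because $Y$ is Cohen--Macaulay. Since $F''\equiv F'$ modulo $t^{2K+2}$, we have $t^{2K+1}\in J''+(t^{2K+2})$, and thus $t^{2K+1}\in J''$. By faithful flatness this also holds in the ring of convergent series. By the Jacobian criterion, the fibers over $t\neq0$ are smooth.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theo}\label{theo-main}
Every non-normal slc surface singularity which is not semi-log-terminal has a $\QQ$-Gorenstein smoothing.
\end{theo}

\begin{proof}
Such a germ $X$ is strict, so Section \ref{sec-gluing} provides $Y$ and $G$ with $X\simeq Y/G$. By Propositions \ref{prop-general} and \ref{prop-approx}, $(Y,o)$ has an equivariant smoothing $\cY'\to\Delta$. Its total space is Gorenstein because $Y$ is. This finishes type (I), where we recover the theorem of \cite{Ste98}.

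In types (II) and (III), put $\cX=\cY'/G$. It is flat over $\Delta$ with special fiber $X$. We check that $\iota$ acts freely outside $o$, as is done for normal singularities in \cite[Lemma 2.2]{PS}. Lift the anti-invariant generator of $\omega_Y$ and take the anti-invariant part of the lift. This gives a generator $\Omega'$ of $\omega_{\cY'/\Delta}$ with $\iota^*\Omega'=-\Omega'$.

The fixed locus of $\iota$ meets $Y$ only at $o$, so after shrinking it is finite over $\Delta$. At a fixed point in a smooth fiber, the differential of $\iota$ on this fiber would have determinant $-1$. Then $\iota$ would fix a curve in the fiber, contradicting finiteness. Hence $o$ is the only fixed point. It follows that the general fiber of $\cX$ is smooth. Moreover $\Omega'^{\otimes2}$ descends to a trivialization of $2K_\cX$ outside $o$, so $2K_\cX$ is Cartier.
\end{proof}

\begin{rem}
The theorem is local. A given projective surface with these singularities may still have global obstructions to smoothing along its double curve. We also make no attempt to describe all the smoothings of $X$.
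\end{rem}

\section{Applications}\label{sec-applications}

\subsection{The list of smoothable singularities}

In the following statement, $(i)$--$(vi)$ are quoted from the literature, each as a necessary and sufficient condition within its class. Case $(vii)$ is Theorem \ref{theo-main}, whose proof uses none of them.

\begin{theo}\label{theo-list}
A singular slc surface germ has a $\QQ$-Gorenstein smoothing if and only if it is one of the following:
\begin{enumerate}[label=$(\roman*)$]
\item a Du Val singularity, or a cyclic quotient $\frac1{dn^2}(1,dna-1)$ with $\gcd(a,n)=1$ \cite{KSB,LW};
\item a simple elliptic singularity of degree at most $9$ \cite{Pin};
\item a quotient of a simple elliptic singularity whose minimal resolution consists of a rational $(-n)$-curve met by disjoint rational curves of self-intersections $-b_i$, where $(n;b_i)$ is $(n;2,2,2,2)$ with $3\leqslant n\leqslant6$, $(n;3,3,3)$ with $2\leqslant n\leqslant4$, $(n;2,4,4)$ with $n=2,3$, or $(2;2,3,6)$ \cite[Theorem 1.2]{Pro};
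\item a cusp whose dual cycle is an anticanonical divisor on a smooth rational surface \cite{Eng,GHK,Loo};
\item an index two quotient of a cusp, such that the dual cycle of the cusp is anticanonical on a smooth rational surface with an antisymplectic involution which induces the prescribed reflection of the cycle and is free on its complement \cite{Sim}, \cite[Theorem I]{PS};
\item a pinch point, or $\{uv=0\}\subset\frac1n(1,-1,a)$ with $n\geqslant 1$ and $\gcd(a,n)=1$ \cite[\S 5]{KSB}, \cite[Proposition 6.1]{Hac};
\item a non-normal singularity which is not semi-log-terminal.
\end{enumerate}
\end{theo}

\begin{proof}
By \cite[\S 4]{KSB}, every slc singularity belongs to one of the seven classes considered.
\end{proof}

\subsection{Pairs with reduced boundary}

By a \emph{KSB smoothing} of $(X,D)$ we mean a pair $(\cX,\cD)$, with $\cX$ and $\cD$ flat over a disk and special fiber $(X,D)$, such that $K_\cX+\cD$ is $\QQ$-Cartier and the general fibers of $\cX$ and $\cD$ are smooth.

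\begin{theo}\label{theo-pairs}
A germ of slc surface pair $(X,D)$, with $D$ reduced and non-zero, has a KSB smoothing if and only if $K_X+D$ is Cartier.
\end{theo}

\begin{proof}
By Section \ref{sec-germs}, the pair is $(\CC^2,\{x_1=0\})/H$, a chain or a half-chain. Both conditions hold in the first case if $H$ is trivial. They both hold for chains, by Propositions \ref{prop-family} and \ref{prop-special}. We show that both fail in the remaining cases.

If $H$ is not trivial, the different is not integral, so $K_X+D$ is not Cartier. For a half-chain, a generator of $\omega_X(D)$ would pull back to an $\iota$-invariant form $g\Omega$ on $S_0$, with $g$ a unit. Then $\iota^*g=-g$, which is impossible at the origin.

In these two cases $D$ is smooth and the different is non-zero. Suppose that $(\cX,\cD)$ is a KSB smoothing, and let $\eta$ generate the sheaf associated to $k(K_{\cX/\Delta}+\cD)$ for some $k\geqslant1$. The surface $\cD$ is smooth over $\Delta$, and so is $\cX$ along $\cD\setminus\{o\}$. The residue of $\eta$ thus generates $\omega_{\cD/\Delta}^{\otimes k}$ outside $o$, and by Hartogs' theorem also at $o$. Restricting to $D$ shows that the different is zero, a contradiction.
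\end{proof}

\subsection{Stable limits of smooth surfaces}

\begin{coro}\label{coro-stable}
Every singularity $X$ as in Theorem \ref{theo-main} occurs on a stable surface which is the limit of a $\QQ$-Gorenstein family of smooth surfaces with ample canonical class.
\end{coro}

\begin{proof}
Our smoothing is defined by algebraic power series, so it is the germ at $o$ of an affine algebraic family $\cU\to C$ over a smooth pointed curve $(C,0)$. After shrinking, $K_\cU$ is $\QQ$-Cartier, the special fiber is slc and the other fibers are smooth. By inversion of adjunction \cite{Kaw}, $\cU$ has canonical singularities, and this remains true after a finite base change.

Choose a normal projective completion $\overline\cU\to C$. Blowing up outside $\cU$ and shrinking $C$, we may assume that it is smooth over $C\setminus\{0\}$. After a base change it has a semistable resolution. Let $\cZ$ be the relative canonical model of this resolution over $\overline\cU$, see \cite[Chapter 7]{KM}. Then $(\cZ,Z_0)$ is log canonical, and $\cZ\to\overline\cU$ is an isomorphism over $\cU$ and over $C\setminus\{0\}$.

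Take a very ample divisor $M$ on $\cZ$ such that $K_\cZ+M$ is ample over $C$. Let $\pi:\mathcal W\to\cZ$ be the double cover branched along a general member $Q$ of $|2M|$. By Bertini's theorem, $(\cZ,Z_0+\frac12Q)$ is log canonical and the general fiber of $\mathcal W$ is smooth. Hence $W_0$ is slc, and $K_{\mathcal W}=\pi^*(K_\cZ+M)$ is relatively ample. Finally, $\pi$ is \'etale over $o$, so $W_0$ has a singularity isomorphic to $X$.
\end{proof}

\end{document}
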